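\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Hh}{\mathbb{H}}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Prop*}{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\title{Arc Spaces of Toric and Cusp Surface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the arc Hilbert-Poincar\'e series of all toric surface
singularities and of all cusp singularities of multiplicity at least four.
In both classes it depends only on the multiplicity. For toric triple points
it is given by the divisor function, and for toric quadruple points by
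Hurwitz class numbers. The proofs rest on a general finite criterion for a
degeneration to a quadratic monomial ideal to remain flat on arc spaces.
\end{abstract}

\maketitle

\section{Introduction}

The arcs through a point of a variety form a scheme with a graded coordinate
ring. Bruschek, Mourtada and Schepers \cite{BMS} proposed its
Hilbert-Poincar\'e series as an invariant of singularities, and found the
Rogers-Ramanujan series at the double point $y^2=0$. The invariant sees
nilpotent functions. This makes it hard to compute, since a parametrization
of the arcs says nothing about those functions.

Let us recall the definition. Let $k$ be a field of characteristic zero and
let $X$ be the germ at the origin defined by $f_1,\ldots,f_r$ in the
variables $x_1,\ldots,x_n$. Substitute $x_v(z)=\sum_{j\geq1}x_{v,j}z^j$ for
$x_v$. The \emph{focussed arc algebra} $J^0_\infty(X)$ is the quotient of
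$k[x_{v,j}]$ by all coefficients of the series $f_i(x(z))$. We give $x_{v,j}$
weight $j$ and write $\HP_X(t)$ for the Hilbert-Poincar\'e series. Put
\[
(t)_m=(1-t)\cdots(1-t^m),\qquad \Hh=\prod_{i\geq1}\frac1{1-t^i}.
\]
A smooth point of a surface has series $\Hh^2$, and every rational double
point has series $\Hh^2/(1-t)$ \cite{BMS}. For $A_r$ singularities this
formula has led to partition identities in three colors \cite{AGM}. It holds
because the equations of the arcs form a regular sequence, an argument that
is confined to complete intersections. Our first result treats all toric
surfaces, which are complete intersections only in multiplicity two.

\begin{Thm*}
Let $X$ be a normal toric surface singularity, that is, a two-dimensional
cyclic quotient singularity, of multiplicity $d\geq2$. Then $\HP_X(t)$ equals
\[
T_d(t):=\sum_{n_0,\ldots,n_d\geq0}
\frac{t^{\,\sum_i n_i+\sum_{j-i\geq2}n_in_j}}{(t)_{n_0}\cdots(t)_{n_d}}.
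\]
\end{Thm*}

The series $T_d$ counts the partitions in colors $0,\ldots,d$ in which each
part of color $j$ is larger than the number of parts of colors at most $j-2$.
There is a cyclic companion for the cusps of Hilbert modular surfaces.

\begin{Thm*}
Let $X$ be a complex cusp singularity of multiplicity $d\geq4$, or a simple
elliptic singularity of multiplicity $d\geq 4$ with transcendental
$j$-invariant. Then $\HP_X(t)$ equals
\[
C_d(t):=\sum_{n_1,\ldots,n_d\geq0}
\frac{t^{\,\sum_i n_i+\sum_{2\leq j-i\leq d-2}n_in_j}}
{(t)_{n_1}\cdots(t)_{n_d}}.
\]
\end{Thm*}

In the next two multiplicities after the double points, the factor $1/(1-t)$
is replaced by an arithmetic series. Let $\tau(m)$ be the number of divisors
of $m$, and let $H(m)$ be the Hurwitz class number.

\begin{Prop*}
We have
\[
T_3(t)=\Hh^2\sum_{m\geq0}\tau(m+1)\,t^m,\qquad
T_4(t)=3\,\Hh^2\sum_{m\geq0}H(4m+3)\,t^m.
\]
\end{Prop*}

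Up to a power of $t$, the last sum is a component of Zagier's mock modular
Eisenstein series of weight $3/2$ \cite{Za}.\\

These results come from a lifting theorem valid in every dimension
(Theorem~\ref{thm:lift}). An ideal generated by quadratic monomials is the
edge ideal of a graph $G$. Its arc Hilbert-Poincar\'e series is an explicit
multiple sum, the \emph{graph series} $F_G$ \cite{Li,BJM}. For cones the
lifting theorem gives the following test.

\begin{Thm*}
Let $X$ be defined by a homogeneous ideal $I$ whose leading ideal is the edge
ideal of $G$. Then $\HP_X=F_G$ if and only if the space of cubic forms with
all first partial derivatives in $I$ has dimension equal to the number of
triangles of $G$.
\end{Thm*}

The inequality $\HP_X\leq F_G$ is well known, and bounds of this kind are
used for instance in \cite{LM,DFMM}. Matching lower bounds have come from
representation theory or from parametrizations. In this way the
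\emph{reduced} arc algebras were determined for cones over rational normal
curves \cite{DF} and over further toric varieties \cite{DFMM}. The full arc
algebra is nonreduced already for the cone over the twisted cubic. We get the
lower bound by lifting syzygies instead. To find the syzygies we use the
polynomial model of Feigin and Stoyanovsky \cite{FS}. That a test in degree
three should suffice is in the spirit of Drinfeld's deformation principle for
Koszul algebras (see \cite{PP}, and \cite{DFR} on Koszulness of algebras
closely related to ours). The link between triangles and cubics singular
along $X$ appears in the work of Sturmfels and Sullivant on secant varieties
\cite{SS}.

The method has limits. For non-toric rational singularities, and for simple
elliptic singularities with algebraic $j$-invariant, we prove only a lower
bound. We also need a quadratic degeneration, so we do not reach the
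conjectural higher rank version of the Rogers-Ramanujan theorem for fat
points \cite{KLS}.\\

Sections~\ref{sec:arcs} and~\ref{sec:graphs} collect the facts on families
and on graph series that we need. Section~\ref{sec:lift} contains the lifting
theorem. We apply it to toric surfaces in Section~\ref{sec:toric} and to
cusps in Section~\ref{sec:cusp}. A classical count of binary quadratic forms
is recalled in an appendix.

\section{The arc Hilbert-Poincar\'e series in families}\label{sec:arcs}

The definition of $J^0_\infty(X)$ makes sense for formal power series $f_i$
without constant term. The graded algebra depends only on the complete local
ring of $X$ \cite[Section~3]{BMS}, and $\HP_X$ does not change under field
extensions. Inequalities between series are meant coefficientwise. Throughout,
$O=k[[s]]$ and $K=k((s))$.

\begin{Lem}\label{lem:semi}
Let $f_1,\ldots,f_r\in O[[x_1,\ldots,x_n]]$ have no constant term. Let $X_K$
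be the germ they define over $K$, and $X_0$ the germ defined by their
reductions modulo $s$. Then $\HP_{X_K}\leq\HP_{X_0}$. Equality holds if every
syzygy among the coefficients of the $f_i(x(z))$ modulo $s$ lifts to a syzygy
over $O$.
\end{Lem}

\begin{proof}
In each weight, the two arc algebras are obtained by base change from the
cokernel of one finite matrix over $O$. The rank of this matrix over $K$ is
at least its rank modulo $s$. By the Smith normal form, the ranks agree if
the kernel modulo $s$ lifts.
\end{proof}

The same matrices show the following for a holomorphic family of complex
germs $X_s$ along a section. Each coefficient of $\HP_{X_0}$ is at least the
corresponding coefficient of $\HP_{X_s}$ for all small $s$. We refer to this
as \emph{semicontinuity}.

\section{Graphs and graph series}\label{sec:graphs}

Let $G$ be a finite graph. Loops are allowed, but multiple edges are not. To
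an edge $e=uv$ we attach the monomial $m_e=x_ux_v$, and these monomials
generate the \emph{edge ideal}. A \emph{triangle} is a multiset $\{u,v,w\}$
such that $uv$, $uw$ and $vw$ are edges. The monomials $x_ux_vx_w$ of the
triangles form a basis of the space of cubics whose first partial derivatives
all lie in the edge ideal. Define
\[
F_G(t)=\sum_{\mathbf n}\frac{t^{Q(\mathbf n)}}{\prod_v(t)_{n_v}},\qquad
Q(\mathbf n)=\sum_vn_v+\sum_{\substack{\text{edges }uv\\u\neq v}}n_un_v
+\sum_{\text{loops }vv}n_v(n_v-1),
\]
where $\mathbf n=(n_v)$ runs over the families of nonnegative integers
indexed by the vertices. Thus $T_d$ belongs to the complement of a path with
$d+1$ vertices, and $C_d$ to the complement of a $d$-cycle.

The ring $P=k[x_{v,j};\,j\geq1]$ is graded by weight and by multidegree
$\mathbf n$, where $n_v$ is the degree in $x_{v,1},x_{v,2},\ldots$ Fix
$\mathbf n$ and a weight. Put $N=\sum n_v$, and choose a map $\kappa$ from
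$\{1,\ldots,N\}$ to the vertices that takes each value $v$ exactly $n_v$
times. Let $\mathfrak S$ be the group of permutations preserving $\kappa$,
and put $\Pi=z_1\cdots z_N$. A linear form $\psi$ on the chosen graded piece
of $P$, extended by zero to the other pieces, gives a polynomial
\begin{equation}\label{eq:model}
\psi\bigl(x_{\kappa(1)}(z_1)\cdots x_{\kappa(N)}(z_N)\bigr).
\end{equation}
This identifies the dual of the piece with the space of
$\mathfrak S$-invariant polynomials that are divisible by $\Pi$ and
homogeneous of degree equal to the weight. We call two indices $a\neq b$
\emph{adjacent} if $\kappa(a)\kappa(b)$ is an edge.

\begin{Prop}[see \cite{Li,BJM}]\label{prop:graph}
The arc Hilbert-Poincar\'e series of the edge ideal of $G$ is $F_G$.
\end{Prop}

\begin{proof}
The form $\psi$ kills the ideal generated by the coefficients of the
$m_e(x(z))$ exactly when \eqref{eq:model} is divisible by $z_a-z_b$ for all
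adjacent $a,b$. If moreover $\kappa(a)=\kappa(b)$, symmetry forces
divisibility by $(z_a-z_b)^2$. So we obtain the $\mathfrak S$-invariant
multiples of one invariant polynomial of degree $Q(\mathbf n)$.
\end{proof}

\section{Syzygies and the lifting theorem}\label{sec:lift}

Let $\mathcal F$ be the free $P$-module with basis $\xi_{e,j}$, where $e$ is
an edge and $j\geq2$. Put $\xi_e(z)=\sum_j\xi_{e,j}z^j$, and define the graded
map $\delta\colon\mathcal F\to P$ by $\delta(\xi_e(z))=m_e(x(z))$. Its kernel
contains the Koszul syzygies
$\delta(\xi_{e,j})\xi_{e',j'}-\delta(\xi_{e',j'})\xi_{e,j}$. It also contains
the coefficients of the series
\begin{align}
&x_w\xi_{uv}-x_v\xi_{uw}&&\text{for edges $uv$ and $uw$},\label{eq:L}\\
&x_w'\xi_{uv}+x_v'\xi_{uw}+x_u'\xi_{vw}-(x_w\xi_{uv})'
&&\text{for triangles $\{u,v,w\}$, in any order}.\label{eq:W}
\end{align}
Here all factors are series in $z$, and the prime is $d/dz$.

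\begin{Lem}\label{lem:syz}
These elements generate the kernel of $\delta$.
\end{Lem}

Consider first the ideal $(y^2)$, whose graph is one loop. There is one
triangle, and \eqref{eq:W} becomes $2y'\xi-y\xi'$. This is the relation whose
derivatives drive the Gr\"obner basis computation in \cite{BMS}. In general,
\eqref{eq:W} reflects a simple fact. Functions on three concurrent lines in a
plane extend to the plane if and only if they agree at the common point and
their derivatives there satisfy one linear relation.

\begin{proof}
Fix a multidegree and a weight, and keep the notation of
Section~\ref{sec:graphs}. Let $\varphi$ be a linear form on this
finite-dimensional piece of $\mathcal F$ that vanishes on the submodule
generated by the listed elements. It suffices to find $\psi$ with
$\varphi=\psi\circ\delta$.

For adjacent $a,b$, let $D_{ab}\subset\mathbb A^N$ be the hyperplane
$z_a=z_b$. Consider the polynomial function
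\begin{equation}\label{eq:phi}
\varphi_{ab}=\varphi\Bigl(\xi_{\kappa(a)\kappa(b)}(z_a)
\prod_{i\neq a,b}x_{\kappa(i)}(z_i)\Bigr)
\end{equation}
on $D_{ab}$. With $\partial_a=\partial/\partial z_a$, these functions have
three properties.
\begin{itemize}
\item[(i)] Each $\varphi_{ab}$ is divisible by the restriction of $\Pi$.
\item[(ii)] Any two of them agree on the intersection of their hyperplanes.
\item[(iii)] If $a,b,c$ are pairwise adjacent, then on $z_a=z_b=z_c$ we have
\[
\partial_c\varphi_{ab}+\partial_b\varphi_{ac}+\partial_a\varphi_{bc}
=(\partial_a+\partial_b+\partial_c)\varphi_{ab}.
\]
\end{itemize}
Property (i) is clear. Property (ii) follows from the Koszul syzygies for
disjoint pairs, and from \eqref{eq:L} for pairs with a common index. Property
(iii) follows from \eqref{eq:W}. Note that every vector field in (iii) is
tangent to the hyperplane on which it is used.

We claim that any family with these properties consists of the restrictions
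of one polynomial divisible by $\Pi$. The restrictions of such a polynomial
satisfy (i)--(iii), so we are free to subtract them. Number the hyperplanes
$D_1,D_2,\ldots$, with equations $\ell_1,\ell_2,\ldots$ By induction, assume
that the functions on $D_1,\ldots,D_{p-1}$ are zero, and let $D_p=D_{ab}$.

By (ii), the restriction of each $\ell_i$ with $i<p$ divides $\varphi_{ab}$.
Two of these restrictions are proportional only if they come from $D_{ac}$
and $D_{bc}$ for some $c$. In that case $\varphi_{ac}=\varphi_{bc}=0$. The
right hand side of (iii) is also zero, because
$\partial_a+\partial_b+\partial_c$ is tangent to the locus $z_a=z_b=z_c$, on
which $\varphi_{ab}$ vanishes. Hence $\partial_c\varphi_{ab}$ vanishes on this
locus, and $(z_a-z_c)^2$ divides $\varphi_{ab}$. Together with (i), this shows
that $\varphi_{ab}$ is the restriction of $\Pi\ell_1\cdots\ell_{p-1}h$ for
some polynomial $h$. Subtracting this polynomial makes the functions on
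$D_1,\ldots,D_p$ zero. The claim follows.

So the original family \eqref{eq:phi} extends to a polynomial divisible by
$\Pi$. The family is homogeneous and $\mathfrak S$-equivariant. We may
therefore take a homogeneous component of the extension and average it over
$\mathfrak S$. The result has the form \eqref{eq:model} for some $\psi$. The
coefficients of the series to which $\varphi$ is applied in \eqref{eq:phi}
span our piece of $\mathcal F$, so $\varphi=\psi\circ\delta$.
\end{proof}

\begin{Thm}\label{thm:lift}
For each edge $e$ of $G$, let $f_e\in(x)^2\subset O[x]$ be congruent to $m_e$
modulo $s$, and let $\mathcal I$ be the ideal generated by the $f_e$. Assume:
\begin{itemize}
\item[(a)] $O[x]/\mathcal I$ is flat over $O$;
\item[(b)] for each triangle $\{u,v,w\}$ there is $g\in\mathcal I$ with
$g\equiv x_ux_vx_w$ modulo $s$ and $\partial g/\partial x_i\in\mathcal I$ for
all $i$.
\end{itemize}
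Then the germ $X_K$ defined by the $f_e$ satisfies $\HP_{X_K}=F_G$.
\end{Thm}

\begin{proof}
Deform $\delta$ to the map $\tilde\delta$ over $O$ with
$\tilde\delta(\xi_e(z))=f_e(x(z))$. The reductions of the elements of
$\ker\tilde\delta$ form a submodule $Z$ of $\ker\delta$. By
Lemma~\ref{lem:semi} and Proposition~\ref{prop:graph}, it is enough to show
that $Z$ contains the generators of Lemma~\ref{lem:syz}.

The Koszul syzygies lie in $Z$. By (a), every relation $\sum c_em_e=0$ in
$k[x]$ lifts to a relation among the $f_e$. Thus $Z$ contains the
coefficients of the corresponding series $\sum c_e(x(z))\xi_e(z)$. We call
such a series \emph{ordinary}. The series \eqref{eq:L} are ordinary.

Now take $g$ as in (b). Write $g=\sum a_ef_e$ and
$\partial g/\partial x_i=\sum_eb_{ie}f_e$. By the chain rule, $\tilde\delta$
kills
\begin{equation}\label{eq:chain}
\sum_ix_i'(z)\sum_eb_{ie}(x(z))\xi_e(z)
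-\Bigl(\sum_ea_e(x(z))\xi_e(z)\Bigr)'.
\end{equation}
Modulo $s$, the $a_e$ and $b_{ie}$ express $x_ux_vx_w$ and its partial
derivatives in terms of the $m_e$. The series \eqref{eq:W} is built in the
same way from another choice of such expressions. Hence it differs from the
reduction of \eqref{eq:chain} by $\sum_ix_i'\sigma_i-\sigma'$, with $\sigma_i$
and $\sigma$ ordinary. So its coefficients lie in $Z$.
\end{proof}

For a homogeneous ideal $I$, let $I^{(1)}$ be the space of cubic forms all of
whose first partial derivatives lie in $I$. Euler's formula gives
$I^{(1)}\subset I$.

\begin{Thm}\label{thm:cone}
Let $X$ be defined by a homogeneous ideal $I\subset k[x_1,\ldots,x_n]$ whose
leading ideal, for some monomial order, is the edge ideal of $G$. Then
$\HP_X\leq F_G$, and $\dim I^{(1)}$ is at most the number of triangles of $G$.
Moreover, the following are equivalent:
\begin{itemize}
\item[(1)] $\HP_X=F_G$;
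\item[(2)] $\HP_X$ and $F_G$ have the same coefficient of $t^4$;
\item[(3)] $\dim I^{(1)}$ equals the number of triangles of $G$.
\end{itemize}
\end{Thm}

\begin{proof}
Let $g\in I^{(1)}$ have leading monomial $m$. If $x_i$ divides $m$, then
$\partial g/\partial x_i$ has leading monomial $m/x_i$. So $m$ is the monomial
of a triangle, which bounds $\dim I^{(1)}$.

Choose integer weights $w_i$ that represent the order on the monomials of
degree at most three. Replace $x_i$ by $s^{-w_i}x_i$ in the reduced Gr\"obner
basis, and multiply each element by the power of $s$ that makes its leading
coefficient $1$. This gives polynomials $f_e$ satisfying (a), and $X_K$ is
isomorphic to the base change of $X$ \cite[Theorem~15.17]{Ei}. The proof of
Lemma~\ref{lem:semi} gives $\HP_X\leq F_G$, even separately in each degree
and weight.

Assume (3). Then every triangle gives the leading monomial of an element of
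$I^{(1)}$. Rescale this element in the same way. It and its derivatives lie in
$\mathcal IK[x]\cap O[x]$, which equals $\mathcal I$ by flatness. So (b)
holds, and we get (1). Clearly (1) implies (2).

Finally, let $R=k[x]/I$. The piece of $J_\infty^0(X)$ of degree $3$ and
weight $4$ is spanned by the monomials $x_{u,1}x_{v,1}x_{w,2}$. Since $I$ is
generated by quadrics, this piece is the cokernel of the gradient map
$I_3\to R_2^{\oplus n}$. Its dimension is therefore
\[
n\dim R_2-\dim I_3+\dim I^{(1)}.
\]
The first two terms are the same for $I$ and for the edge ideal. Hence (2)
implies (3).
\end{proof}

\section{Toric surfaces and class numbers}\label{sec:toric}

\subsection{Computation of the series}
A normal toric surface singularity $X$ of multiplicity $d\geq2$ is given by
the semigroup of lattice points of a pointed cone in $\mathbb R^2$. This
semigroup has generators $u_0,\ldots,u_d$ with
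\[
u_{i-1}+u_{i+1}=a_iu_i,\qquad a_i\geq2\qquad(0<i<d).
\]
The cones spanned by $u_i,u_{i+1}$ subdivide the given cone, and each pair
$u_i,u_{i+1}$ is a basis of $\Z^2$ (see \cite{Ri} and
\cite[Section~1.6]{Oda}).

\begin{Thm}\label{thm:toric}
We have $\HP_X=T_d$.
\end{Thm}

\begin{proof}
\textit{Step 1. The family.} Choose integers $w_i$ with
$w_{i-1}+w_{i+1}=a_iw_i+1$ for $0<i<d$. Define a map of $O$-algebras
$\pi\colon O[x_0,\ldots,x_d]\to K[\Z^2]$ by $\pi(x_i)=s^{w_i}\chi^{u_i}$. Its
extension to Laurent polynomials sends $y_i=sx_i^{a_i}/(x_{i-1}x_{i+1})$ to
$1$. For $p<q$ put
\[
Y_{p,q}=\prod_{p<i<q}y_i
=s^{q-p-1}\,\frac{x_{p+1}x_{q-1}}{x_px_q}\prod_{p<i<q}x_i^{a_i-2}.
\]
For $q-p\geq2$, the polynomial $f_{pq}=x_px_q(1-Y_{p,q})$ lies in
$(x)^2\cap\ker\pi$ and reduces to $x_px_q$. For $s=1$ these are
Riemenschneider's equations \cite{Ri}. Let $\mathcal I$ be the ideal they
generate.

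Replacing $x_px_q$ by $x_px_qY_{p,q}$ preserves the $\Z^2$-degree of a
monomial in $x$ and lowers its $w$-weight. Each $\Z^2$-degree contains only
finitely many monomials. Hence $O[x]/\mathcal I$ is spanned over $O$ by the
monomials $x_i^\alpha x_{i+1}^\beta$. These have distinct $\Z^2$-degrees, so
their images under $\pi$ are independent. It follows that
$\mathcal I=\ker\pi$, that (a) holds, and that $X_K$ is the base change of $X$.

\textit{Step 2. The triangles.} A triangle is a triple $p<q<r$ with
$q-p\geq2$ and $r-q\geq2$. Put
\begin{align*}
g=x_px_qx_r\bigl(&1+Y_{q,r}Y_{p,r-1}+Y_{p,r}Y_{p+1,q}\\
&-Y_{p,q}-Y_{q,r}-Y_{p,r}Y_{p+1,r-1}\bigr).
\end{align*}
Up to nonnegative powers of $s$ and of the $x_i^{a_i-2}$, the six terms are
those of
\[
\det\begin{pmatrix}
x_p&x_{q-1}&x_{r-2}\\ x_{p+1}&x_q&x_{r-1}\\ x_{p+2}&x_{q+1}&x_r
\end{pmatrix}.
\]
So $g$ is a polynomial. All terms but the first are divisible by $s$.

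Apart from their signs, the six terms have the same image under $\pi$. Thus
$g\in\mathcal I$. Since $Y_{p,r-1}Y_{p+1,q}=Y_{p,q}Y_{p+1,r-1}$, the three
monomials with a plus sign have the same product as the three with a minus
sign. The signed sum of the six exponents of $x_i$ is therefore zero, which
means that $\pi(x_i\,\partial g/\partial x_i)=0$. As $\pi(x_i)$ is a unit, we
get $\partial g/\partial x_i\in\mathcal I$. This proves (b), and
Theorem~\ref{thm:lift} applies.
\end{proof}

\begin{Rem}
The Rogers-Ramanujan ideal is hidden in Step~2. Let $I$ define the cone over
the rational normal curve, and write $\partial_i=\partial/\partial x_i$. The
quadrics in $I$ are those killed by the coefficients of
$(\partial_0+\partial_1z+\cdots+\partial_dz^d)^2$. So $I^{(1)}$ is dual to the
cubic part of a truncated arc algebra of the double point. The triangles
correspond to the partitions with three parts that differ pairwise by at
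least two.
\end{Rem}

\subsection{Triple and quadruple points}
We will sum over vertices with a single neighbor by means of Euler's identity
\begin{equation}\label{eq:euler}
\sum_{n\geq0}\frac{t^{n(a+1)}}{(t)_n}=(t)_a\,\Hh.
\end{equation}

\begin{Prop}
We have $T_3=\Hh^2\sum_{m\geq0}\tau(m+1)t^m$ and
$T_4=3\,\Hh^2\sum_{m\geq0}H(4m+3)t^m$.
\end{Prop}

\begin{proof}
For $d=3$ the edges are $02$, $03$ and $13$. Summing over $n_1$ and $n_2$
gives $T_3=\Hh^2\sum_{a,b\geq0}t^{(a+1)(b+1)-1}$.

For $d=4$ we compute the series of another variety in two ways. Let $V$ be
the cone of symmetric $3\times3$ matrices $(x_{ij})$ of rank at most one. Its
equations are $x_{ii}x_{jj}-x_{ij}^2$ and $x_{ii}x_{jl}-x_{ij}x_{il}$, where
$\{i,j,l\}=\{1,2,3\}$.

First give the diagonal entries weight $3$ and the other entries weight $2$.
The leading monomials are the $x_{ii}x_{jj}$ and the $x_{ii}x_{jl}$. Their
graph $G_1$ is a triangle with a pendant edge at each vertex. Next lower the
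weight of $x_{23}$ to $0$. The only change is that $x_{12}x_{13}$ replaces
$x_{11}x_{23}$. The new graph $G_2$ consists of the isolated vertex $x_{23}$
and the complement of the path $x_{22},x_{12},x_{11},x_{13},x_{33}$.

Each graph has $6$, $9$ and $4$ independent sets of sizes $1$, $2$ and $3$,
and none larger. Both edge ideals thus have the Hilbert function
$6+9(m-1)+4\binom{m-1}2=\binom{2m+2}2$ for $m\geq 1$. This is the Hilbert
function of $V$, so both are leading ideals. Each graph has exactly one
triangle, and the partial derivatives of $\det(x_{ij})$ vanish on $V$.
Theorem~\ref{thm:cone} and \eqref{eq:euler} now give
\[
\Hh\,T_4=F_{G_2}=\HP_V=F_{G_1}
=\Hh^3\sum_{a,b,c\geq0}t^{ab+bc+ca+a+b+c}.
\]
Apply Lemma~\ref{lem:class} to the odd numbers $2a+1$, $2b+1$, $2c+1$.
\end{proof}

For example, every toric quadruple point has series
$1+5t+14t^2+37t^3+80t^4+\cdots$.

\section{Simple elliptic and cusp singularities}\label{sec:cusp}

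In this section $k=\C$. Until Corollary~\ref{cor:rational} we assume $d\geq4$,
and $G$ is the complement of a $d$-cycle. Its edge ideal defines a polygon of
$d$ lines in $\Pp^{d-1}$, and it has $d(d-4)(d-5)/6$ triangles. A simple
elliptic singularity of multiplicity $d$ is the cone over an elliptic curve
$E$, embedded by a line bundle $L$ of degree $d$ \cite{Sa}. We include a proof
of the following known count.

\begin{Lem}\label{lem:cubics}
The ideal $I$ of this cone satisfies $\dim I^{(1)}=d(d-4)(d-5)/6$.
\end{Lem}

\begin{proof}
Let $L^{(3)}$ be the line bundle on $\Sym^3E$ obtained by descending
$L\boxtimes L\boxtimes L$, so that its space of sections is $\Sym^3H^0(L)$. A
cubic lies in $I^{(1)}$ exactly when its polarization vanishes at all triples
$(p,p,q)$ of points of $E$. Hence $I^{(1)}=H^0(L^{(3)}(-\Delta))$, where
$\Delta$ is the reduced divisor of cycles with a repeated point.

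Translation defines an \'etale map $E\times|3\cdot0|\to\Sym^3E$ of degree $9$.
The preimage of $\Delta$ is the product of $E$ with the sextic dual to a plane
cubic. So $L^{(3)}(-\Delta)$ pulls back to the exterior product of a line
bundle of degree $3d$ on $E$ with $\mathcal O_{\Pp^2}(d-6)$. This pullback has
no higher cohomology, and its Euler characteristic is $3d\binom{d-4}2$. Thus
$L^{(3)}(-\Delta)$ has no higher cohomology either, and it remains to divide
by $9$.
\end{proof}

\begin{Prop}\label{prop:elliptic}
A simple elliptic singularity $X$ of multiplicity $d$ satisfies
$\HP_X\geq C_d$. Equality holds if $j(E)$ is transcendental.
\end{Prop}

\begin{proof}
Take the Tate curve over $O$ whose special fiber is a $d$-gon
\cite[Chapter~VII]{DR}. Let $\mathcal L$ be the line bundle of a sum of $d$
sections, one through the smooth locus of each side. On the special fiber,
the positive powers of $\mathcal L$ have no $H^1$, and the section ring is the
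quotient by the edge ideal of $G$. By base change and Nakayama's lemma, the
section ring over $O$ is flat and is defined by quadrics $f_e$ lifting the
$m_e$. This gives (a).

The cubics over $O$ with all derivatives in $\mathcal I=(f_e)$ form a
saturated submodule of the module of all cubics. By Lemma~\ref{lem:cubics},
applied over $\overline K$, its rank is the number of triangles. Its reduction
lies in the span of the monomials of the triangles, and so equals that span.
This gives (b). The cone over the generic fiber therefore has series $C_d$.

The $j$-invariant of the generic fiber is transcendental over $\mathbb Q$. A
field isomorphism $\overline K\cong\C$ can send it to any transcendental
number. Over an algebraically closed field, the cone is determined by $j$ and
$d$. This proves the second assertion. The first follows by semicontinuity in
a family with nonconstant $j$-invariant.
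\end{proof}

We recall the description of cusps (see \cite{Hi,Na} and
\cite[Chapter~4]{Oda}). Let $\gamma\in\mathrm{SL}_2(\Z)$ have trace at least
$3$, and let $\Omega\subset\mathbb R^2$ be an open quadrant bounded by its
eigenlines. The complete local ring of the associated cusp has the topological
basis consisting of $1$ and the series
\[
\vartheta_m=\sum_{l\in\Z}\chi^{\gamma^lm},\qquad
m\in(\Z^2\cap\Omega)/\langle\gamma\rangle.
\]
Let $v_i$, $i\in\Z$, be the successive lattice points on the boundary of the
convex hull of $\Z^2\cap\Omega$. Consecutive points form bases of $\Z^2$, and
$v_{i-1}+v_{i+1}=a_iv_i$ with all $a_i\geq2$ and some $a_i\geq3$. If the cusp
has multiplicity $d\geq 4$, then $\gamma v_i=v_{i+d}$ for a suitable
orientation.

We also use two results on deformations. A cusp of multiplicity $d$ has a
one-parameter deformation whose nearby fibers have a simple elliptic
singularity of multiplicity $d$ \cite{Ka1,Wa}. A rational surface singularity
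of multiplicity $d\geq 2$ likewise deforms to the cone over the rational
normal curve of degree $d$ \cite{Ar,Ka2}. After a base change, these singular
points lie on a section.

\begin{Thm}
A cusp singularity $X$ of multiplicity $d\geq4$ satisfies $\HP_X=C_d$.
\end{Thm}

\begin{proof}
Semicontinuity and Proposition~\ref{prop:elliptic} give $\HP_X\geq C_d$.

For the other inequality, put $\omega_i=B+(i-i_0)(i_1-i)$ for
$i_0\leq i\leq i_1$, where $i_0<i_1$ are successive indices with
$a_{i_0},a_{i_1}\geq3$. These numbers have period $d$. For a large integer $B$
they are positive and satisfy $\omega_{i-1}+\omega_{i+1}<a_i\omega_i$ for all
$i$. Let $\omega$ be the function on $\Omega$ that is linear on each cone
$\langle v_i,v_{i+1}\rangle$ and has $\omega(v_i)=\omega_i$. It is
$\gamma$-invariant and concave, and it bends along every ray. Hence
$\omega(m+m')\geq\omega(m)+\omega(m')$, with equality exactly when $m$ and
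$m'$ lie in a common cone $\langle v_i,v_{i+1}\rangle$.

Since $\vartheta_m\vartheta_{m'}=\sum_l\vartheta_{m+\gamma^lm'}$, giving
$\vartheta_m$ the order $\omega(m)$ defines a complete multiplicative
filtration. At most one $l$ contributes to the product in the associated
graded ring. That ring is therefore the quotient of $\C[x_i;\,i\in\Z/d]$ by
the edge ideal of $G$, where $x_i$ is the class of $\vartheta_{v_i}$. By
completeness, the $\vartheta_{v_i}$ generate the complete local ring and
satisfy relations
\[
m_e+(\text{terms of higher $\omega$-weight})=0
\]
for all edges $e$. Replace $x_i$ by $s^{\omega_i}x_i$ and divide each relation
by its lowest power of $s$. Lemma~\ref{lem:semi} and
Proposition~\ref{prop:graph} give $\HP_X\leq C_d$.
\end{proof}

The deformation result for rational singularities, semicontinuity and
Theorem~\ref{thm:toric} show that toric singularities are extremal.

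\begin{Cor}\label{cor:rational}
Every complex rational surface singularity $X$ of multiplicity $d\geq2$
satisfies $\HP_X\geq T_d$.
\end{Cor}

\section{Appendix: binary quadratic forms}

The Hurwitz class number $H(D)$ counts the $\mathrm{SL}_2(\Z)$-classes of
positive definite integral binary quadratic forms of discriminant $-D$. Each
class is weighted by the inverse of the order of its stabilizer in
$\mathrm{PSL}_2(\Z)$.

\begin{Lem}\label{lem:class}
Let $D>0$ be congruent to $3$ modulo $4$. There are $3H(D)$ triples
$(p_1,p_2,p_3)$ of positive odd integers with $p_1p_2+p_2p_3+p_3p_1=D$.
\end{Lem}

\begin{proof}
A superbase of $\Z^2$ is a triple $e_1,e_2,e_3$ with sum zero such that
$e_1,e_2$ is a basis. The Selling parameters of a form $Q$ are
$p_l=Q(e_i)+Q(e_j)-Q(e_l)$, where $\{i,j,l\}=\{1,2,3\}$. They determine $Q$,
and its discriminant is $-(p_1p_2+p_2p_3+p_3p_1)$. The form is integral of odd
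discriminant exactly when all $p_l$ are odd integers.

Every positive definite form has a superbase with all $p_l\geq0$. If all
$p_l>0$, this superbase is unique up to order and sign \cite{Co}. So a form of
discriminant $-D$ has exactly three positively oriented superbases with
positive parameters, up to sign. Its stabilizer in $\mathrm{PSL}_2(\Z)$ acts
freely on them, and the orbits correspond to the distinct triples of
parameters.
\end{proof}

\end{document}
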